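\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\title{Reducing graph removal lemmas to the triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$ with at least one edge, let $\delta_H(\eps)$ be the infimum of the homomorphism density of $H$ over all graphs that are $\eps$-far from being $H$-free. When $H$ is not bipartite, $1/\delta_H(\eps)$ lies between a quasi-polynomial function and a tower function of $1/\eps$. We prove that the triangle is the hardest member of a large class of graphs. If every cycle of $H$ contains two adjacent vertices of degree two, then $\delta_H(\eps)\ge\delta_{K_3}(c\eps)^C$, where $c,C>0$ depend only on $H$. This class contains all cycles and all graphs obtained by subdividing every edge of an arbitrary graph at least twice. For cycles we obtain the explicit inequality $\delta_{C_k}(\eps)\ge\delta_{K_3}(32^{-k}\eps)^{k-2}$. We also show that a quasi-polynomial bound, or a bound of constant tower height, for the triangle removal lemma would give a bound of the same kind for every planar graph of girth at least $11$. These results follow from two inequalities that decompose a removal lemma along cuts with two edges. As an application, we reduce the removal lemma for $g_1\cdots g_k=1$ in any finite group to the case $k=3$ in the same group.
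\end{abstract}

\section{Introduction}\label{secintro}

Let $H$ be a graph with at least one edge. A graph $G$ on $n$ vertices is $\eps$-far from being $H$-free if every set of edges that meets all copies of $H$ in $G$ has size at least $\eps n^2$. The graph removal lemma asserts that such a graph, when large, contains at least $\delta n^{v(H)}$ copies of $H$ for some $\delta=\delta(H,\eps)>0$. The case of the triangle is due to Ruzsa and Szemer\'edi \cite{RS78}, and the general case goes back to Erd\H{o}s, Frankl and R\"odl \cite{EFR86}. Fox \cite{Fox11} showed that $1/\delta$ may be taken to be a tower of twos of height $5v(H)^4\log(1/\eps)$. In the other direction, Behrend's construction \cite{Beh46} forces $1/\delta\ge(1/\eps)^{c\log(1/\eps)}$ for the triangle \cite{RS78}, and Alon \cite{Alon02} extended this to every non-bipartite $H$. See Hunter \cite{Hunter25} for a recent improvement of the construction. Deciding whether towers can be avoided is a major open problem \cite{CF13,GS25}.

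The triangle is the most studied case of this problem, but it is not clear what a better bound for the triangle would say about other graphs. If $H$ is $3$-colourable and contains a triangle, then the removal bounds for $H$ and $K_3$ are polynomially related, because the two graphs have the same core \cite{Alon02,GS25}. This argument is unavailable for a triangle-free graph $H$. For example, a graph can be far from being $C_5$-free and contain no triangle at all.

More is known in the arithmetic setting. Green \cite{Green05} proved a removal lemma for the equation $g_1+\cdots+g_k=0$ in abelian groups. Fox and Lov\'asz \cite{FL17} obtained a polynomial bound for $k=3$ in $\mathbb F_p^n$ with $p$ fixed, and Fox, Lov\'asz and Sauermann \cite{FLS18} deduced from it a polynomial bound for every $k$. In this paper, we study the corresponding deduction for graphs, where the bound for the triangle is not polynomial and its order of growth is unknown.

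We first fix the function to be estimated. Write $\Hom(H,G)$ for the number of homomorphisms from $H$ to $G$. For $0<\eps\le1$, let
\[
\delta_H(\eps)=\inf\left\{\frac{\Hom(H,G)}{v(G)^{v(H)}}\;\middle|\; G\text{ is $\eps$-far from being $H$-free}\right\},
\]
with the value $1$ if there is no such graph. At most $\binom{v(H)}2v(G)^{v(H)-1}$ homomorphisms fail to be injective, so a lower bound for $\delta_H$ gives a removal lemma for labelled copies in all large graphs. The following is the graph counterpart of the problem solved in \cite{FLS18}.

\begin{question}\label{quesmain}
Is the removal lemma for every cycle at most polynomially harder than the triangle removal lemma? More generally, for which graphs $H$ are there constants $c,C>0$ such that $\delta_H(\eps)\ge\delta_{K_3}(c\eps)^C$ for all $0<\eps\le1$?
\end{question}

We are not aware of an earlier inequality of this form for any triangle-free non-bipartite graph. Our main theorem answers the first part of Question~\ref{quesmain} affirmatively and gives a large class of graphs for the second part.

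\begin{theorem}\label{thmmain}
Let $H$ be a graph with at least one edge. Suppose that every cycle of $H$ contains an edge whose ends both have degree two in $H$. Then there are constants $c,C>0$, depending only on $H$, such that $\delta_H(\eps)\ge\delta_{K_3}(c\eps)^C$ for every $0<\eps\le1$.
\end{theorem}

The hypothesis holds whenever $H$ is obtained from an arbitrary graph by replacing every edge with a path of length at least three. The paths may have different lengths. In particular, the hypothesis places no bound on the treewidth of $H$. For cycles, we have the following explicit form.

\begin{theorem}\label{thmcycles}
For every $k\ge3$ and $0<\eps\le1$, we have $\delta_{C_k}(\eps)\ge\delta_{K_3}(32^{-k}\eps)^{k-2}$.
\end{theorem}

A larger class can be treated if the bound for the triangle is composed with itself a bounded number of times. Call $H$ \emph{path-degenerate} if every nonempty subgraph $H'$ of minimum degree at least two has two adjacent vertices of degree two in $H'$. We write $f^{(j)}$ for the $j$-fold iterate of a function $f$.

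\begin{theorem}\label{thmdegenerate}
Let $f(\eps)=\delta_{K_3}(10^{-4}\eps)^{18}$. If $H$ is a path-degenerate graph with $h$ vertices and at least one edge, then $\delta_H(\eps)\ge\bigl(f^{(h)}(\eps/e(H))\bigr)^h$ for every $0<\eps\le1$.
\end{theorem}

\begin{corollary}\label{corplanar}
For every $t$ there is $g(t)$ with the following property. Let $H$ be a planar graph of girth at least $11$, or a graph of girth at least $g(t)$ with no $K_t$-minor, and suppose that $e(H)>0$. If $1/\delta_{K_3}(\eps)$ is bounded by a quasi-polynomial function of $1/\eps$, or by a fixed iterate of the exponential function at $1/\eps$, then $1/\delta_H(\eps)$ has a bound of the same kind.
\end{corollary}

These results follow from a general statement about partite graphs. An \emph{$H$-partite graph} $G$ consists of nonempty finite sets $V_i$ for $i\in V(H)$ and edge sets $E_{ij}\subseteq V_i\times V_j$ for $ij\in E(H)$. A \emph{copy} of $H$ in $G$ is a tuple $(x_i)\in\prod_iV_i$ with $(x_i,x_j)\in E_{ij}$ for every $ij\in E(H)$. The proportion of tuples that are copies is denoted by $t(H,G)$. An \emph{$\eps$-packing} is a random copy $X=(X_i)$ such that
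\[
\Prob(X_i=x,\ X_j=y)\le\frac1{\eps|V_i||V_j|}
\qquad\text{for all } ij\in E(H),\ x\in V_i,\ y\in V_j.
\]
For $0<\eps\le1$, let $\gamma_H(\eps)$ be the infimum of $t(H,G)$ over all $H$-partite graphs that have an $\eps$-packing. This function is nondecreasing, and it is positive by the partite form of the removal lemma \cite{Tao06}.

A set $Q\subseteq V(H)$ is a \emph{piece} if exactly two edges join $Q$ to $V(H)\setminus Q$ and their ends in $Q$ are distinct. Their ends outside $Q$ may coincide. We write $Q^+$ for the graph obtained from $H[Q]$ by adding a new vertex adjacent to the two ends in $Q$. For example, two adjacent vertices of degree two form a piece $Q$ with $Q^+=K_3$.

\begin{theorem}\label{thmcuts}
Let $H$ be a graph and let $0<\eps\le1$.
\begin{enumerate}
\item[(i)] If both $Q$ and $P=V(H)\setminus Q$ are pieces, then
\[
\gamma_H(\eps)\ge\gamma_{Q^+}(\eps/16)\,\gamma_{P^+}(\eps/16).
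\]
\item[(ii)] Let $Q_1,\ldots,Q_s$ be disjoint pieces with no edges between them, where $s\ge1$. Let $H_0=H-(Q_1\cup\cdots\cup Q_s)$ and $\tau=\min_i\gamma_{Q_i^+}(\eps/(32s)^2)$. Then
\[
\gamma_H(\eps)\ge\tau^{18s^2}\gamma_{H_0}(\tau^{4s}).
\]
\end{enumerate}
\end{theorem}

All of these statements compare one removal bound with another. We do not improve the bound for the triangle, and we do not prove a bound of constant tower height for any non-bipartite graph. The second part of Question~\ref{quesmain} is answered only for the class in Theorem~\ref{thmmain}.

Several related comparisons have been studied. Fox and Zhao \cite{FZ22} compared the triangle removal lemma with the diamond-free lemma and with a lemma on approximate homomorphisms. Gishboliner, Shapira and Wigderson \cite{GSW} proved that a graph that is $\eps$-far from being triangle-free has density polynomial in $\eps$ of every fixed longer odd cycle. Their hypothesis concerns the triangle, whereas Theorem~\ref{thmcycles} assumes only distance from being $C_k$-free.

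\paragraph{Proof sketch.} To apply the triangle removal lemma to a cycle, we would like to add a chord joining two vertices at distance two. The difficulty is that a packing of cycles may use very few pairs in the position of this chord, in which case the resulting triangles are easy to destroy. We therefore replace the packing by one of maximum entropy. Let $ab$ and $cd$ be the two edges leaving a piece, with $b$ and $c$ inside it. Maximality gives two conditional independence relations among $X_a,X_b,X_c,X_d$. Multiplying them shows that one of the diagonals $(X_a,X_c)$ and $(X_b,X_d)$ is typically as well spread as an edge. The removal lemma for $Q^+$ can then be applied along that diagonal, which proves Theorem~\ref{thmcuts}(i).

For Theorem~\ref{thmcuts}(ii), the pair $(X_a,X_d)$ may still be concentrated on a tiny set. Once a diagonal has many extensions through the piece, however, a counting argument shows that $(X_a,X_d)$ has many extensions too. A second use of the same argument places this pair in a product set all of whose pairs have many extensions. Restricting the parts $V_a$ and $V_d$ to the sides of this product set eliminates the piece.

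Section~\ref{secprelim} relates $\gamma_H$ to $\delta_H$ and proves the lemmas about a single piece. Section~\ref{secproof} proves Theorem~\ref{thmcuts} and derives the other results above. Section~\ref{secapplications} treats equations in groups, records some quantitative consequences, and discusses the limits of the method.

\section{Preliminaries}\label{secprelim}

All graphs are finite and simple. For a finite set $V$, the symbol $\E_{x\in V}$ denotes the average over $x\in V$, and the density of a subset $S\subseteq V$ is $|S|/|V|$. The Shannon entropy of a random variable $Z$ is $\Ent(Z)$. Logarithms in the proofs are natural. For a random copy $X$ and distinct vertices $i,j\in V(H)$, adjacent or not, we write
\[
\rho_{ij}(x,y)=|V_i||V_j|\,\Prob(X_i=x,\ X_j=y).
\]
Thus $X$ is an $\eps$-packing exactly when $\rho_{ij}\le1/\eps$ for every edge $ij$.

We use three immediate properties of an $\eps$-packing $X$. If $i$ is not isolated in $H$, then $\Prob(X_i\in S)\le|S|/(\eps|V_i|)$ for every $S\subseteq V_i$. Conditioning $X$ on an event of probability at least $p>0$ gives a $p\eps$-packing. Finally, $X$ remains an $\eps$-packing if a part $V_i$ is replaced by a subset that contains every value of $X_i$.

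The first lemma passes between the two removal functions.

\begin{lemma}\label{lemconvert}
Let $H$ have at least one edge and let $0<\eps\le1$. Then
\[
\delta_H(\eps)\ge\gamma_H(\eps/e(H)),\qquad
\gamma_{K_3}(\eps)\ge\delta_{K_3}(\eps/9),\qquad
\gamma_H(\eps)\le2\eps.
\]
\end{lemma}

\begin{proof}
Let $G$ be an $n$-vertex graph that is $\eps$-far from being $H$-free. A maximal family of edge-disjoint copies of $H$ has at least $\eps n^2/e(H)$ members. Form an $H$-partite graph by taking every $V_i$ to be $V(G)$ and every $E_{ij}$ to be the set of ordered pairs of adjacent vertices. Its copies of $H$ are the homomorphisms from $H$ to $G$. Label each member of the family once and choose a member uniformly at random. The image of any edge determines the member, so this is an $\eps/e(H)$-packing. This proves the first inequality.

Next let $G$ be a $K_3$-partite graph with an $\eps$-packing. Choose a common multiple $m$ of the sizes of the parts, and replace each vertex of $V_i$ by $m/|V_i|$ twins. Choosing twins independently and uniformly lifts the packing to an $\eps$-packing of the resulting graph $G'$, which has $3m$ vertices. Each edge lies in the random triangle with probability at most $1/(\eps m^2)$. Hence at least $\eps m^2$ edges are needed to meet all triangles, and $G'$ is $\eps/9$-far from being triangle-free. It follows that $\delta_{K_3}(\eps/9)\le6t(K_3,G)m^3/(3m)^3\le t(K_3,G)$.

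For the last inequality, let $m=\lfloor1/\eps\rfloor$ and let every part be $\{1,\ldots,m\}$. Take one edge set to be the diagonal and all others to be complete. A uniformly random constant tuple is an $\eps$-packing, while $t(H,G)=1/m\le2\eps$.
\end{proof}

The next lemma handles forests and leaves. Its first part is the usual entropy count for trees, as used for example in \cite{KR11}.

\begin{lemma}\label{lemforest}
Let $0<\eps\le1$. If $H$ is a forest, then $\gamma_H(\eps)\ge\eps^{e(H)}$. If $H$ is any graph and $w$ is a vertex of degree at most one, then $\gamma_H(\eps)\ge(\eps/2)^2\gamma_{H-w}(\eps/2)$.
\end{lemma}

\begin{proof}
Let $X$ be an $\eps$-packing in $G$. Isolated vertices of $H$ do not affect $t(H,G)$, so for the first assertion we may assume that there are none. Root each component of the forest. Sample each root from its marginal distribution in $X$, and sample each other vertex from its conditional distribution given its parent. This produces a random copy with the same edge marginals as $X$ and with entropy
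\[
\sum_{ij\in E(H)}\Ent(X_i,X_j)-\sum_{i\in V(H)}(\deg i-1)\Ent(X_i).
\]
Since $\Ent(X_i,X_j)\ge\log(\eps|V_i||V_j|)$ and $\Ent(X_i)\le\log|V_i|$, this is at least $e(H)\log\eps+\sum_i\log|V_i|$. The entropy is at most the logarithm of the number of copies, so $t(H,G)\ge\eps^{e(H)}$.

The second assertion is clear if $w$ is isolated. Otherwise let $i$ be the neighbour of $w$, and let $A$ be the set of vertices of $V_i$ with at least $\eps|V_w|/2$ neighbours in $V_w$. The edges of $E_{iw}$ that avoid $A$ have density at most $\eps/2$, so $\Prob(X_i\in A)\ge1/2$. Hence $A$ has density at least $\eps/2$. After replacing $V_i$ by $A$ and conditioning on $X_i\in A$, we have an $\eps/2$-packing of $H-w$. Every copy of $H-w$ in this graph extends in at least $\eps|V_w|/2$ ways, and the assertion follows.
\end{proof}

For the rest of this section, fix an $H$-partite graph $G$ and a piece $Q$. Let $ab$ and $cd$ be the edges leaving $Q$, where $b$ and $c$ are distinct vertices of $Q$. We allow $a=d$. The letters $u,x,y,v$ denote elements of $V_a,V_b,V_c,V_d$, respectively, and $u$ and $v$ are separate variables even when $a=d$.

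Let $K(x,y)\in[0,1]$ be the proportion of copies of $H[Q]$ among the tuples in $\prod_{i\in Q}V_i$ whose $b$-th coordinate is $x$ and whose $c$-th coordinate is $y$. Define
\begin{align*}
L(u,y)&=\E_{x\in V_b}\one_{E_{ab}}(u,x)K(x,y),\\
R(x,v)&=\E_{y\in V_c}K(x,y)\one_{E_{cd}}(y,v),\\
W(u,v)&=\E_{x\in V_b}\one_{E_{ab}}(u,x)R(x,v)=\E_{y\in V_c}L(u,y)\one_{E_{cd}}(y,v).
\end{align*}
Thus $W(u,v)$ is the density of extensions of the pair $(u,v)$ through $Q$. Reversing the sequence $a,b,c,d$ exchanges the roles of $L$ and $R$. We call this the symmetry of the piece.

The following lemma is the main step. It changes a packing inside $Q$ so that one of the two diagonals is well spread. Auxiliary distributions such as $q$ and $q'$ below are a familiar device in proofs of conditional information inequalities \cite{ZY97}.

\begin{lemma}\label{lemdiagonal}
For every $\eps$-packing in $G$, there is an $\eps$-packing $X$ that has the same joint distribution on the coordinates outside $Q$ and satisfies
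\[
\E\min\{\rho_{ac}(X_a,X_c),\ \rho_{bd}(X_b,X_d)\}\le\frac1\eps.
\]
\end{lemma}

\begin{proof}
The distributions of $\eps$-packings with the prescribed marginal outside $Q$ form a nonempty compact set. Choose $X$ in this set with maximum entropy.

Let $Y$ be the tuple of coordinates of $X$ in $Q\setminus\{c\}$, and let $Z$ be the tuple of all other coordinates. Keep $Z$, and resample $Y$ from its conditional distribution given $(X_a,X_c)$, independently of the rest of $Z$. This preserves the distributions of $Z$ and of $(Y,X_a,X_c)$. Every edge of $H$ that meets $Q\setminus\{c\}$ lies in $Q\cup\{a\}$, so every edge marginal is preserved. The result is therefore an $\eps$-packing with the prescribed marginal. Its entropy is $\Ent(Z)+\Ent(Y\mid X_a,X_c)$, whereas $\Ent(X)=\Ent(Z)+\Ent(Y\mid Z)$. By maximality, $Y$ and $Z$ are conditionally independent given $(X_a,X_c)$. In particular, so are $X_b$ and $X_d$. By symmetry, $X_a$ and $X_c$ are conditionally independent given $(X_b,X_d)$.

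Let $p$ be the probability mass function of $(X_a,X_b,X_c,X_d)$, and denote its marginals by subscripts. On the support of $p$, the two relations say that
\[
p=\frac{p_{abc}\,p_{acd}}{p_{ac}}
\qquad\text{and}\qquad
p=\frac{p_{abd}\,p_{bcd}}{p_{bd}}.
\]
Define $q=p_{abc}p_{abd}/p_{ab}$ and $q'=p_{acd}p_{bcd}/p_{cd}$, with the value zero where the denominator vanishes. Both are probability mass functions on $V_a\times V_b\times V_c\times V_d$. Multiplying the two expressions for $p$ gives
\[
p^2\,p_{ac}\,p_{bd}=p_{ab}\,p_{cd}\,q\,q'
\]
on the support of $p$. Multiply by $|V_a||V_b||V_c||V_d|$ and take square roots. We obtain $p\sqrt{\rho_{ac}\rho_{bd}}=\sqrt{\rho_{ab}\rho_{cd}}\sqrt{qq'}\le\eps^{-1}\sqrt{qq'}$. The Cauchy--Schwarz inequality gives $\sum\sqrt{qq'}\le1$. Hence $\E\sqrt{\rho_{ac}\rho_{bd}}\le1/\eps$, which implies the lemma.
\end{proof}

A well-spread diagonal can serve as an edge of $Q^+$. The next lemma applies the removal lemma for $Q^+$ along it.

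\begin{lemma}\label{lemextend}
Let $X$ be an $\eps$-packing, let $\lambda\ge1$ and $0<\eta\le1$, and let $0<\tau\le\gamma_{Q^+}(\eta\eps/\lambda)$. Then
\[
\Prob\bigl(\rho_{bd}(X_b,X_d)\le\lambda/\eps\ \text{ and }\ R(X_b,X_d)<\tau\bigr)<\eta.
\]
The same holds with $\rho_{ac}(X_a,X_c)$ and $L(X_a,X_c)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of pairs $(x,v)$ with $\rho_{bd}(x,v)\le\lambda/\eps$ and $R(x,v)<\tau$. Suppose that $\Prob((X_b,X_d)\in B)\ge\eta$. Form a $Q^+$-partite graph $G'$ as follows. Keep the parts and edge sets indexed by $H[Q]$, and use $V_d$ as the part of the new vertex. Join it to $V_c$ by $E_{cd}$ and to $V_b$ by $B$.

Conditioned on $(X_b,X_d)\in B$, the coordinates of $X$ in $Q\cup\{d\}$ form an $\eta\eps/\lambda$-packing in $G'$. Hence $t(Q^+,G')\ge\tau$. On the other hand, $t(Q^+,G')=\E_{x,v}\one_B(x,v)R(x,v)<\tau$, a contradiction. The second assertion follows by symmetry.
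\end{proof}

We next pass from a diagonal to the pair $(u,v)$. The argument is a variant of the count of paths of length three used in the Balog--Szemer\'edi--Gowers theorem \cite{SSV05}. For $\alpha,\beta>0$, call an edge $(u,x)\in E_{ab}$ \emph{$(\alpha,\beta)$-good} if
\[
\E_{y\in V_c}K(x,y)\one[L(u,y)<\beta]\le\alpha/2,
\]
and call it \emph{$(\alpha,\beta)$-bad} otherwise. Good and bad edges of $E_{cd}$ are defined by symmetry.

\begin{lemma}\label{lemgood}
The $(\alpha,\beta)$-bad edges of $E_{ab}$ have density at most $2\beta/\alpha$ in $V_a\times V_b$. If $(u,x)$ is $(\alpha,\beta)$-good and $R(x,v)\ge\alpha$, then $W(u,v)\ge\alpha\beta/2$.
\end{lemma}

\begin{proof}
We have
\[
\E_{u,x}\one_{E_{ab}}(u,x)\,\E_yK(x,y)\one[L(u,y)<\beta]=\E_{u,y}L(u,y)\one[L(u,y)<\beta]\le\beta.
\]
The first assertion follows from Markov's inequality. Under the assumptions of the second assertion,
\[
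\E_yK(x,y)\one_{E_{cd}}(y,v)\one[L(u,y)\ge\beta]\ge R(x,v)-\alpha/2\ge\alpha/2.
\]
Since $K\le1$, the vertices $y$ with $(y,v)\in E_{cd}$ and $L(u,y)\ge\beta$ have density at least $\alpha/2$. Thus $W(u,v)\ge\alpha\beta/2$.
\end{proof}

The last lemma of this section combines the preceding three. It makes no assumption on how well the pair $(X_a,X_d)$ is spread.

\begin{lemma}\label{lemrectangles}
Let $X$ be an $\eps$-packing, let $0<\eta\le1/32$, and let $0<\tau\le\gamma_{Q^+}(\eta^2\eps)$. There are sets $S_x\subseteq V_a$ and $T_x\subseteq V_d$, indexed by $x\in V_b$, with the following properties.
\begin{enumerate}
\item[(i)] We have $W(u,v)\ge\tau^{10}$ for every $x\in V_b$ and every $(u,v)\in S_x\times T_x$.
\item[(ii)] With probability at least $1-6\eta$, the pair $(X_a,X_d)$ belongs to $S_x\times T_x$ for at least $\tau^3|V_b|$ values of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
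Lemma~\ref{lemconvert} gives $\tau\le2\eta^2\eps\le\eta\eps/16$. The conclusion involves $X$ only through the distribution of $(X_a,X_d)$, so we may assume that $X$ satisfies the inequality of Lemma~\ref{lemdiagonal}.

We first show that
\begin{equation}\label{eqW}
\Prob\bigl(W(X_a,X_d)\ge4\tau^3\bigr)\ge1-5\eta.
\end{equation}
By Markov's inequality, with probability at least $1-\eta$, one of $\rho_{ac}(X_a,X_c)$ and $\rho_{bd}(X_b,X_d)$ is at most $1/(\eta\eps)$. Apply both forms of Lemma~\ref{lemextend} with $\lambda=1/\eta$. With probability at least $1-3\eta$, one of $L(X_a,X_c)$ and $R(X_b,X_d)$ is at least $\tau$. By Lemma~\ref{lemgood}, each of the edges $(X_a,X_b)$ and $(X_c,X_d)$ is $(\tau,8\tau^2)$-bad with probability at most $16\tau/\eps\le\eta$. If both edges are good and one of $L(X_a,X_c)$ and $R(X_b,X_d)$ is at least $\tau$, then Lemma~\ref{lemgood} or its symmetric form gives $W(X_a,X_d)\ge4\tau^3$. This proves~\eqref{eqW}.

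Now let $\alpha=2\tau^3$ and $\beta=\tau^7$, and define
\[
S_x=\{u\mid(u,x)\text{ is an $(\alpha,\beta)$-good edge}\},\qquad
T_x=\{v\mid R(x,v)\ge\alpha\}.
\]
Since $\alpha\beta/2=\tau^{10}$, Lemma~\ref{lemgood} gives~(i). It also shows that the $(\alpha,\beta)$-bad edges have density at most $\tau^4$. Call $u\in V_a$ exceptional if it lies in more than $\tau^3|V_b|$ of these edges. The exceptional vertices have density at most $\tau$, so $X_a$ is exceptional with probability at most $\tau/\eps\le\eta$.

Suppose that $u$ is not exceptional and $W(u,v)\ge4\tau^3$. Since $R\le1$, at least $2\tau^3|V_b|$ vertices $x$ satisfy $(u,x)\in E_{ab}$ and $R(x,v)\ge2\tau^3$. The edge $(u,x)$ is bad for at most $\tau^3|V_b|$ of them, and $(u,v)\in S_x\times T_x$ for all the others. Together with~\eqref{eqW}, this proves~(ii).
\end{proof}

\section{Proof of the reductions}\label{secproof}

We begin with Theorem~\ref{thmcuts}. In the first part, the piece is replaced by a single vertex. In the second part, all the pieces are replaced at once by restrictions on the parts to which they are attached.

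\begin{proof}[Proof of Theorem~\ref{thmcuts}]
Let $G$ be an $H$-partite graph with an $\eps$-packing $X$.

For~(i), use the notation of Section~\ref{secprelim} for the piece $Q$. Since $P$ is also a piece, we have $a\ne d$. We may assume that $X$ satisfies the inequality of Lemma~\ref{lemdiagonal}. With probability at least $1/2$, one of $\rho_{ac}(X_a,X_c)$ and $\rho_{bd}(X_b,X_d)$ is then at most $2/\eps$. By symmetry, we may assume that $\Prob(\rho_{bd}(X_b,X_d)\le2/\eps)\ge1/4$. Let $\sigma=\gamma_{Q^+}(\eps/16)$ and
\[
D=\{(x,v)\in V_b\times V_d\mid\rho_{bd}(x,v)\le2/\eps\text{ and }R(x,v)\ge\sigma\}.
\]
Lemma~\ref{lemextend}, with $\lambda=2$ and $\eta=1/8$, shows that $\Prob((X_b,X_d)\in D)\ge1/8$.

Form a $P^+$-partite graph $G'$ by keeping the parts and edge sets indexed by $H[P]$ and using $V_b$ as the part of the new vertex. Join it to $V_a$ by $E_{ab}$ and to $V_d$ by $D$. Conditioned on $(X_b,X_d)\in D$, the coordinates of $X$ in $P\cup\{b\}$ form an $\eps/16$-packing in $G'$. A copy of $P^+$ in $G'$ that uses the pair $(x,v)\in D$ extends to a copy of $H$ for a proportion $R(x,v)\ge\sigma$ of the choices of the remaining coordinates. Hence $t(H,G)\ge\sigma\,t(P^+,G')\ge\sigma\,\gamma_{P^+}(\eps/16)$. This proves~(i).

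For~(ii), let $a_ib_i$ and $c_id_i$ be the edges leaving $Q_i$, with $b_i,c_i\in Q_i$, and let $W_i$ be the corresponding density of extensions. There are no edges between the pieces, so $a_i,d_i\in V(H_0)$ and
\begin{equation}\label{eqfactor}
t(H,G)=\E_z\one[z\text{ is a copy of }H_0]\prod_{i=1}^sW_i(z_{a_i},z_{d_i}),
\end{equation}
where $z$ is uniform in $\prod_{j\in V(H_0)}V_j$.

Apply Lemma~\ref{lemrectangles} to each $Q_i$ with $\eta=1/(32s)$, and denote the resulting sets by $S^i_x$ and $T^i_x$. With probability at least $1-6s\eta\ge1/2$, the event in part~(ii) of that lemma holds for all $i$. Choose $x_i\in V_{b_i}$ uniformly, independently of each other and of $X$. The probability that
\[
(X_{a_i},X_{d_i})\in S^i_{x_i}\times T^i_{x_i}\qquad\text{for every }1\le i\le s
\]
is at least $p=\tau^{3s}/2$. We can therefore fix $x_1,\ldots,x_s$ so that this event, which we call $\mathcal E$, has probability at least $p$ over $X$ alone. Lemma~\ref{lemconvert} gives $\tau\le\eps/2$, and hence $p\eps\ge\tau^{4s}$.

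Let $J=\{a_1,d_1,\ldots,a_s,d_s\}$. For $j\in J$, let $A_j$ be the set of values taken by $X_j$ on $\mathcal E$. The vertex $j$ is not isolated in $H$, so $A_j$ has density at least $p\eps\ge\tau^{4s}$ in $V_j$. Let $G_0$ be the $H_0$-partite graph obtained from $G$ by discarding the parts in the pieces and replacing $V_j$ by $A_j$ for every $j\in J$. Conditioning on $\mathcal E$ gives a $p\eps$-packing in $G_0$, so $t(H_0,G_0)\ge\gamma_{H_0}(\tau^{4s})$.

We have $A_{a_i}\subseteq S^i_{x_i}$ and $A_{d_i}\subseteq T^i_{x_i}$. Every copy $z$ of $H_0$ in $G_0$ therefore satisfies $W_i(z_{a_i},z_{d_i})\ge\tau^{10}$ for all $i$. Since $|J|\le2s$, equation~\eqref{eqfactor} gives
\[
t(H,G)\ge\tau^{10s}\bigl(\tau^{4s}\bigr)^{2s}\gamma_{H_0}(\tau^{4s})\ge\tau^{18s^2}\gamma_{H_0}(\tau^{4s}).\qedhere
\]
\end{proof}

Theorem~\ref{thmmain} follows by choosing pieces whose deletion leaves a forest.

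\begin{proof}[Proof of Theorem~\ref{thmmain}]
Suppose first that $H$ is a forest. Lemma~\ref{lemconvert} gives $\delta_{K_3}(\eps/18)\le\gamma_{K_3}(\eps/2)\le\eps$, so Lemma~\ref{lemforest} gives $\gamma_H(\eps)\ge\delta_{K_3}(\eps/18)^{e(H)}$. The first inequality of Lemma~\ref{lemconvert} completes this case.

Now suppose that $H$ contains a cycle. Among the edges whose ends both have degree two, choose a minimal set $\{e_1,\ldots,e_s\}$ that contains an edge of every cycle. A cycle through a vertex of degree two uses both edges at that vertex. Hence, if two chosen edges shared a vertex or were joined by an edge, they would lie on the same cycles, contrary to minimality. The vertex sets $Q_i$ of the edges $e_i$ are therefore disjoint pieces with no edges between them. Each $Q_i^+$ is a triangle, and $H_0=H-(Q_1\cup\cdots\cup Q_s)$ is a forest.

Theorem~\ref{thmcuts}(ii) and Lemma~\ref{lemforest} give $\gamma_H(\eps)\ge\gamma_{K_3}(\eps/(32s)^2)^C$ with $C=18s^2+4s\,e(H)$. By Lemma~\ref{lemconvert}, the theorem holds with this $C$ and with $c=1/(9(32s)^2e(H))$.
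\end{proof}

For cycles, the first part of Theorem~\ref{thmcuts} gives a better exponent.

\begin{proof}[Proof of Theorem~\ref{thmcycles}]
Let $k\ge4$, and let $Q$ consist of two adjacent vertices of $C_k$. Then $Q$ and its complement $P$ are pieces, with $Q^+=K_3$ and $P^+=C_{k-1}$. Thus $\gamma_{C_k}(\eps)\ge\gamma_{K_3}(\eps/16)\gamma_{C_{k-1}}(\eps/16)$. Induction gives $\gamma_{C_k}(\eps)\ge\gamma_{K_3}(16^{3-k}\eps)^{k-2}$ for every $k\ge3$. The theorem follows from Lemma~\ref{lemconvert} and the inequality $9k\cdot16^{k-3}\le32^k$.
\end{proof}

For a path-degenerate graph, we delete one vertex or one piece at a time.

\begin{proof}[Proof of Theorem~\ref{thmdegenerate}]
Lemma~\ref{lemconvert} gives $f(\eps)\le(18\cdot10^{-4}\eps)^{18}\le(\eps/2)^2$. By the same lemma, it suffices to prove that $\gamma_H(\eps)\ge(f^{(h)}(\eps))^h$ for every path-degenerate graph $H$ on $h$ vertices. We use induction on $h$. If $H$ has no edges, then $\gamma_H(\eps)=1$ and there is nothing to prove.

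Otherwise, we claim that there is a subgraph $H'$ on $h'<h$ vertices with
\begin{equation}\label{eqstep}
\gamma_H(\eps)\ge f(\eps)\,\gamma_{H'}(f(\eps)).
\end{equation}
If $H$ has a vertex of degree at most one, this follows from Lemma~\ref{lemforest}. If not, then two adjacent vertices of degree two form a piece $Q$. Apply Theorem~\ref{thmcuts}(ii) with $s=1$ and $H'=H-Q$. Here $\tau=\gamma_{K_3}(\eps/1024)\ge\delta_{K_3}(10^{-4}\eps)$, so $\tau^4\ge\tau^{18}\ge f(\eps)$. This proves~\eqref{eqstep}.

The graph $H'$ is path-degenerate. By induction, the right-hand side of~\eqref{eqstep} is at least $f(\eps)(f^{(h'+1)}(\eps))^{h'}$. The iterates of $f$ decrease and $h'+1\le h$, so this is at least $(f^{(h)}(\eps))^h$.
\end{proof}

It remains to check that the graphs in Corollary~\ref{corplanar} are path-degenerate. This is a standard observation; see \cite{GGH01}. We use the theorem of Thomassen \cite{Tho83} that, for every $t$, there is $g_0(t)\ge3$ such that every graph with minimum degree at least three and girth at least $g_0(t)$ has a $K_t$-minor.

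\begin{proof}[Proof of Corollary~\ref{corplanar}]
Let $g(t)=2g_0(t)$. Suppose that $H$ has a connected subgraph $H'$ of minimum degree at least two in which no two vertices of degree two are adjacent. Suppressing the vertices of degree two gives a multigraph $M$ of minimum degree at least three. It is a minor of $H$, and a cycle of length $\ell$ in $M$ gives a cycle of length at most $2\ell$ in $H$.

If $H$ is planar, Euler's formula gives a face of $M$ of length at most five. Its boundary contains a cycle, so $H$ has a cycle of length at most ten, a contradiction. If $H$ has girth at least $g(t)$, then $M$ is a simple graph of girth at least $g_0(t)$. It has a $K_t$-minor, which is again a contradiction.

Thus $H$ is path-degenerate and Theorem~\ref{thmdegenerate} applies. Both kinds of bound in the statement are preserved by composition, by fixed powers, and by multiplying the argument by a constant.
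\end{proof}

\section{Applications}\label{secapplications}

We first apply the method to equations in groups. We then combine Theorem~\ref{thmmain} with known results about the triangle. The final subsection explains where the argument stops.

\subsection{Equations in finite groups}

Let $\Gamma$ be a finite group and let $A_1,\ldots,A_k\subseteq\Gamma$. A \emph{solution} is a tuple $(g_1,\ldots,g_k)\in A_1\times\cdots\times A_k$ with $g_1\cdots g_k=1$. The sets are $\eps$-far from being solution-free if at least $\eps|\Gamma|$ elements in total must be deleted from them to destroy every solution. Let $\delta_k^\Gamma(\eps)$ be the least number of solutions for such sets divided by $|\Gamma|^{k-1}$, with the value $1$ if there are no such sets. Green \cite{Green05} proved that $\delta_k^\Gamma(\eps)$ has a positive lower bound independent of $\Gamma$ for abelian groups, and Kr\'al', Serra and Vena \cite{KSV09} proved this for all finite groups.

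\begin{theorem}\label{thmgroups}
For every finite group $\Gamma$, every $k\ge3$ and every $0<\eps\le1$, we have $\delta_k^\Gamma(\eps)\ge\delta_3^\Gamma(32^{-k}\eps)^{k-2}$.
\end{theorem}

\begin{proof}
Call a random solution an $\eps$-packing if each coordinate takes each value with probability at most $1/(\eps|\Gamma|)$. Let $\gamma_k(\eps)$ be the least number of solutions, divided by $|\Gamma|^{k-1}$, for sets that have an $\eps$-packing. Such sets are $\eps$-far from being solution-free, so $\gamma_3(\eps)\ge\delta_3^\Gamma(\eps)$. Conversely, for $\eps$-far sets, a maximal family of solutions that pairwise differ in every coordinate has at least $\eps|\Gamma|/k$ members. Hence $\delta_k^\Gamma(\eps)\ge\gamma_k(\eps/k)$. As in the proof of Theorem~\ref{thmcycles}, it now suffices to show that
\begin{equation}\label{eqgroup}
\gamma_k(\eps)\ge\gamma_3(\eps/16)\,\gamma_{k-1}(\eps/16)\qquad\text{for }k\ge4.
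\end{equation}

Fix sets that have an $\eps$-packing, and choose an $\eps$-packing $(g_1,\ldots,g_k)$ of maximum entropy. Resampling $(g_i,g_{i+1})$ from its conditional distribution given $g_ig_{i+1}$ produces another $\eps$-packing. As in Lemma~\ref{lemdiagonal}, maximality shows that $(g_i,g_{i+1})$ is conditionally independent of the other coordinates given $g_ig_{i+1}$.

Let $X_a$ be uniform in $\Gamma$ and independent of the packing. Put $X_b=X_ag_1$, $X_c=X_bg_2$ and $X_d=X_cg_3$. Each of these four variables is by itself uniform and independent of the packing. Therefore $X_b$ and $X_d$ are conditionally independent given $(X_a,X_c)$, and $X_a$ and $X_c$ are conditionally independent given $(X_b,X_d)$. Moreover, $\rho_{ab},\rho_{cd}\le1/\eps$. These are the only properties used in the last paragraph of the proof of Lemma~\ref{lemdiagonal}, so $\E\min\{\rho_{ac},\rho_{bd}\}\le1/\eps$. It follows that, for some $i\in\{1,2\}$, the product $g_ig_{i+1}$ lies with probability at least $1/4$ in
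\[
D=\{z\in\Gamma\mid\Prob(g_ig_{i+1}=z)\le2/(\eps|\Gamma|)\}.
\]

Let $\sigma=\gamma_3(\eps/16)$. We may assume that $\sigma>0$. Let $B$ be the set of elements of $D$ with fewer than $\sigma|\Gamma|$ representations as a product of an element of $A_i$ and an element of $A_{i+1}$. The three sets $A_i,A_{i+1},B^{-1}$ have fewer than $\sigma|\Gamma|^2$ solutions, so they have no $\eps/16$-packing. Hence $\Prob(g_ig_{i+1}\in B)<1/8$, and $\Prob(g_ig_{i+1}\in D\setminus B)\ge1/8$.

Replace the two sets $A_i,A_{i+1}$ by the single set $D\setminus B$. Conditioning on $g_ig_{i+1}\in D\setminus B$ gives an $\eps/16$-packing for the resulting $k-1$ sets. They therefore have at least $\gamma_{k-1}(\eps/16)|\Gamma|^{k-2}$ solutions, each of which gives at least $\sigma|\Gamma|$ solutions for the original sets. This proves~\eqref{eqgroup}.
\end{proof}

For $\Gamma=\mathbb F_p^n$, Theorem~\ref{thmgroups} and the bound of Fox and Lov\'asz \cite{FL17} recover the polynomial dependence proved by Fox, Lov\'asz and Sauermann \cite{FLS18}, whose exponent is somewhat better. The point of Theorem~\ref{thmgroups} is that it requires neither commutativity nor any assumption on the form of $\delta_3^\Gamma$.

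\subsection{Quantitative consequences and property testing}

Let $N(\eps)$ be the least integer such that every graph on $n\ge N(\eps)$ vertices in which each edge lies in exactly one triangle has at most $\eps n^2$ edges. Fox and Zhao \cite[Theorem~1.12]{FZ22} proved that if $N(\eps)\le2^{\eps^{-\theta+o(1)}}$ for a fixed $0<\theta<1$, then $\delta_{K_3}(\eps)\ge2^{-\eps^{-\theta/(1-\theta)+o(1)}}$ as $\eps\to0$. For small $\eps$, let $q(\eps)$ be the least integer $q$ such that, in every graph that is $\eps$-far from being triangle-free, $q$ independent uniform vertices span a triangle with probability at least $2/3$.

\begin{corollary}\label{corconsequences}
Let $H$, $c$ and $C$ be as in Theorem~\ref{thmmain}, and let $\eps$ be sufficiently small in terms of $H$.
\begin{enumerate}
\item[(i)] The number $1/\delta_H(\eps)$ is at most a tower of twos of height $A\log(1/\eps)$, where $A$ is an absolute constant.
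\item[(ii)] If $N(\eps)\le2^{\eps^{-\theta+o(1)}}$ for a fixed $0<\theta<1$, then $\delta_H(\eps)\ge2^{-\eps^{-\theta/(1-\theta)+o(1)}}$.
\item[(iii)] On all sufficiently large graphs, $H$-freeness has a one-sided $\eps$-tester that samples $O_H(q(c\eps)^{4C})$ vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(i), apply Fox's bound \cite{Fox11} to the triangle. Replacing $\eps$ by $c\eps$ and taking a $C$-th power increase the height of the tower by $O_H(1)$. For~(ii), the same two operations are absorbed by the $o(1)$ term in the theorem of Fox and Zhao.

For~(iii), write $q=q(c\eps)$, so that $q\ge3$. The union bound gives $q^3\delta_{K_3}(c\eps)\ge2/3$. Hence $\delta_{K_3}(c\eps)\ge q^{-4}$ and $\delta_H(\eps)\ge q^{-4C}$. In a sufficiently large graph that is $\eps$-far from being $H$-free, a uniformly random map from $V(H)$ is an injective homomorphism with probability at least $q^{-4C}/2$. Sample $\lceil4q^{4C}\rceil$ independent maps and reject if one of them is an injective homomorphism. This tester accepts every $H$-free graph, and it rejects an $\eps$-far graph with probability at least $1-e^{-2}>2/3$.
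\end{proof}

Part~(i) removes the factor $v(H)^4$ from the height in Fox's general bound for the graphs covered by Theorem~\ref{thmmain}.

\subsection{Limitations}

The requirement that the two edges leaving a piece have distinct ends in it cannot be dropped from Lemma~\ref{lemrectangles}. Consider a path $a,b,d$ of length two. Let $V_b=\{1,\ldots,m\}$, let $V_a$ and $V_d$ each consist of all subsets of $V_b$, and let adjacency be membership. Choose $X_b$ uniformly, choose $X_a$ uniformly among the sets containing $X_b$, and put $X_d=(V_b\setminus X_a)\cup\{X_b\}$. This is a $1/2$-packing. However, $X_a$ and $X_d$ always have exactly one common neighbour, so their density of extensions is $1/m$, which can be arbitrarily small. Our argument therefore does not eliminate an edge that has been subdivided only once.

Theorem~\ref{thmcuts} gives no information about a $3$-edge-connected graph such as $K_4$, since such a graph has no pieces. Finally, Theorem~\ref{thmcycles} is a reduction in one direction. We do not prove that a bound for $C_5$ gives a bound for the triangle, and the longer odd cycles may be strictly easier.

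\end{document}
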